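\documentclass[a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\K{\mathcal{K}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{The realisation problem for Poincar\'e series of loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a rational power series with integer coefficients and constant term one, whose zero or pole of least modulus is unique and lies inside the unit disc. We prove that $P$ is the Poincar\'e series of the loop space of a finite, simply connected complex if and only if the ranks of the homotopy groups which it dictates are non-negative. This is a hyperbolic counterpart of the Friedlander--Halperin theorem on elliptic spaces. It follows that finitely many of these ranks can be changed at will, and that the corresponding products of spheres and loops on spheres are, at large primes, loop spaces of finite complexes. The proof combines polyhedral products and the Kim--Ormes--Roush theorem with a construction which prescribes the zeros of a Poincar\'e series.
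\end{abstract}
\maketitle

\section{Introduction}

The realisation problem for rational homotopy groups asks which sequences of integers occur as the ranks of the homotopy groups of a finite, simply connected $CW$-complex $X$. The ranks $l_k=\rank\pi_{k+1}(X)$ carry the same information as the Poincar\'e series of the loop space, since the Milnor--Moore and Poincar\'e--Birkhoff--Witt theorems give
\begin{equation}
\label{eqn:pbw}
P_X(t):=\sum_{n\geq0}\dim H_n(\Omega X;\QQ)\,t^n=\prod_{k\text{ odd}}(1+t^k)^{l_k}\prod_{k\text{ even}}(1-t^k)^{-l_k}.
\end{equation}
Either $X$ is \emph{elliptic}, and almost all of the ranks vanish, or it is \emph{hyperbolic}, and $P_X$ has radius of convergence less than one \cite[\S33]{FHT01}. The elliptic case was solved in 1979 by Friedlander and Halperin \cite{FH79}, whose answer is an arithmetic condition on the degrees. We study the hyperbolic case when $P_X$ is a rational function.

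Anick \cite{An82} showed that $P_X$ need not be rational, answering a question of Serre. The work which followed \cite{LR80,AG85} describes these series up to rational dependence, so it does not distinguish one rational function from another. Exact results are more recent. Bai, Liu, Liu and Yang \cite{BLLY26} realise $1/\prod_i(1-\alpha_i^Nt^N)$, where the $\alpha_i$ are the conjugates of a Perron number and $N$ is sufficiently large, and find the least possible dimension. They also give a sufficient condition for realising the reciprocal of a polynomial, and they point out after \cite[Corollary 5.2]{BLLY26} that exact realisation without passing to a power is a separate problem. Further examples come from graph products of spheres \cite{BG11}, whose series are reciprocals of clique polynomials. All of these spaces are coformal. This is a strong restriction: the series of a coformal finite complex has no zeros, and its ranks satisfy $l_{2k}\geq l_k$ for odd $k$ (Remark~\ref{rmk:coformal}).

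In this paper, we solve the problem for every rational function whose zero or pole of least modulus is unique and lies inside the unit disc, and for a somewhat larger class. No arithmetic condition survives, and neither restriction from the coformal case persists.

The precise statement needs two definitions. Any series $P\in1+t\ZZ[[t]]$ has a unique expansion as on the right of \eqref{eqn:pbw}, with integer exponents which we denote by $l_k(P)$. Suppose that $P$ is rational, with radius of convergence $\rho<1$. We say that $P$ is of \emph{Perron type} if there are positive integers $d_1=1,d_2,\dots,d_m$ such that
\[
P(t)\prod_{i=1}^m\bigl(1-(t/\rho)^{d_i}\bigr)
\]
has neither zeros nor poles in the disc $|t|\leq\rho$. If $m=1$, we call $P$ \emph{primitive}. In particular, $P$ is of Perron type whenever a pole at $\rho$, of any order, is its only zero or pole in that disc.

\begin{theorem}[Theorem~\ref{thm:main}]
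\label{thm:intro}
Let $P$ be of Perron type. There is a finite, simply connected $CW$-complex $X$ with $P_X=P$ if and only if $l_k(P)\geq0$ for all $k$.
\end{theorem}

The inequality is automatic for large $k$, so only finitely many exponents need to be checked. In terms of ranks, the theorem has the following form.

\begin{corollary}[Corollary~\ref{cor:ratio}]
Let $(l_k)_{k\geq1}$ be non-negative integers such that $l_{k+1}/l_k$ converges to a real number greater than one, and such that the product in \eqref{eqn:pbw} is a rational function. Then there is a finite, simply connected $CW$-complex $X$ with $\rank\pi_{k+1}(X)=l_k$ for all $k$.
\end{corollary}

One consequence is that the ranks in low degrees are independent of the ranks in high degrees (Corollary~\ref{cor:modify}). For example, every connected cover of $S^2\vee S^2$ has the same rational homotopy groups as some finite complex. A second consequence concerns loop space decompositions. Anick \cite{An92} conjectured that at large primes the loop space of a finite complex is a product of spheres, loops on spheres and certain torsion spaces. In the opposite direction, we show that a product of odd spheres and loops on odd spheres whose Poincar\'e series is of Perron type is, at almost all primes, the loop space of a single finite complex (Theorem~\ref{thm:decomposition}).

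Theorem~\ref{thm:intro} does not cover every rational function. Some hypothesis on the circle of convergence is needed, since $(1+2t)/(1-2t)$ has non-negative exponents and cannot be realised (Proposition~\ref{prp:nonexample}). We do not classify the realisable functions outside Perron type, and we give no bound on the dimension of $X$.

The statement parallels the Spectral Conjecture of Boyle and Handelman \cite{BH91} on primitive matrices, which was proved over $\ZZ$ by Kim, Ormes and Roush \cite{KOR00}. We use their theorem, together with McMullen's description of $\det(I-tA)$ as a clique polynomial \cite{Mc15}. The relevance of the latter to loop spaces is noted in \cite{BLLY26}. The main new step deals with the zeros of $P$. We construct a complex $X_1$ for which $1/P_{X_1}$ is close to $1$ but has the same principal parts as $1/P$. What remains is a polynomial close to $1/P$, and this is realised by a polyhedral product.

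Section~\ref{sec:series} contains the estimates on power series. In Section~\ref{sec:polynomials}, we construct complexes for which $1/P_X$ is a polynomial, prescribed either exactly or up to a congruence. Section~\ref{sec:zeros} introduces the zeros. In Section~\ref{sec:realisation}, we prove Theorem~\ref{thm:intro} and its consequences.

\section{Exponents of power series}
\label{sec:series}

\subsection{A second product expansion}

For $P\in1+t\ZZ[[t]]$, define integers $a_k=a_k(P)$ and $p_n=p_n(P)$ by
\[
P=\prod_{k\geq1}(1-t^k)^{-a_k},\qquad \frac{tP'}{P}=\sum_{n\geq1}p_nt^n.
\]
They determine each other by M\"obius inversion:
\begin{equation}
\label{eqn:mobius}
p_n=\sum_{k\mid n}ka_k,\qquad ka_k=\sum_{n\mid k}\mu(k/n)p_n.
\end{equation}
Since $1+t^k=(1-t^{2k})/(1-t^k)$, we have
\begin{equation}
\label{eqn:landa}
l_k=\begin{cases}a_k+a_{k/2},&k\equiv2\pmod 4,\\ a_k,&\text{otherwise.}\end{cases}
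\end{equation}
The exponents $a_k$ and $l_k$ are additive under products, and depend only on $P$ modulo $t^{k+1}$.

If $P$ is rational, then by Fatou's lemma it is a quotient of coprime polynomials in $1+t\ZZ[t]$. Thus
\begin{equation}
\label{eqn:roots}
P=\prod_j(1-\alpha_jt)^{-m_j},\qquad p_n=\sum_jm_j\alpha_j^n,
\end{equation}
where the $\alpha_j$ are distinct non-zero algebraic integers and the $m_j$ are non-zero integers. Recall that a \emph{Perron number} is a real algebraic integer $\theta>1$ whose other conjugates have modulus less than $\theta$. Positive powers of Perron numbers are Perron numbers.

\begin{lemma}
\label{lem:asymptotics}
Let $P$ be of Perron type, and let $c_k\geq1$ be the sum of those $d_i$ which divide $k$. Then
\begin{enumerate}
\item $k\rho^ka_k(P)=c_k+o(1)$, and in particular $a_k(P)\to\infty$;
\item $1/\rho$ is a Perron number.
\end{enumerate}
\end{lemma}
\begin{proof}
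By \eqref{eqn:roots}, $\rho^np_n=c_n+o(1)$. The proper divisors of $k$ therefore contribute $O(k\rho^{-k/2})$ to the second sum in \eqref{eqn:mobius}, which gives (1). If $\alpha$ is a conjugate of the algebraic integer $1/\rho$, then $1/\alpha$ is a pole of $P$ of order $m$. Since $d_1=1$, the only pole of order $m$ in $|t|\leq\rho$ is $\rho$. This gives (2).
\end{proof}

\begin{remark}
Suppose that $P$ is rational, and that its zero or pole $1/\alpha_1$ of least modulus is unique, with $|\alpha_1|>1$. Then $\alpha_1$ is real, and the same estimate gives $kl_k\sim m_1\alpha_1^k$. If every $l_k$ is non-negative, then $\alpha_1>0$ and $m_1>0$, so $P$ is of Perron type. Hence Theorem~\ref{thm:intro} implies the statement in the abstract.
\end{remark}

\subsection{Perturbations}

For $0<R<1$ and $g=\sum g_nt^n$, write $\|g\|_R=\sum|g_n|R^n$. This norm is submultiplicative and bounds $|g|$ on the disc $|t|\leq R$. It is finite for rational functions without poles in that disc. The next lemma shows that, for primitive series, the infinitely many conditions $a_k\geq0$ are together stable under small integral perturbations.

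\begin{lemma}
\label{lem:perturb}
Let $0<\rho<R<1$ and $0<\eta<1$. Let $\Phi\in1+t\ZZ[[t]]$ be a rational function whose only zero or pole in $|t|\leq R$ is a simple zero at $\rho$. There exist $K\geq1$ and $\delta>0$ such that every polynomial $\Psi\in1+t\ZZ[t]$ with $\|\Psi-\Phi\|_R<\delta$ has the following properties:
\begin{enumerate}
\item $\Psi$ has exactly one zero $\sigma$ in $|t|\leq R$, and it is simple, real and positive;
\item $a_k(1/\Psi)=a_k(1/\Phi)$ for $k<K$;
\item $|k\sigma^ka_k(1/\Psi)-1|<\eta$ for $k\geq K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $0<r<\rho$ and $R_1$ with $\rho+r<R_1<R$. Let $\kappa>0$ be the minimum of $|\Phi|$ on the compact set $\{|t|\leq R,\ |t-\rho|\geq r\}$, and suppose that $\|\Psi-\Phi\|_R<\kappa/2$. Then $|\Psi|\geq\kappa/2$ on this set. By Rouch\'e's theorem, $\Psi$ has exactly one zero $\sigma$ in $|t-\rho|<r$, counted with multiplicity. It is real because $\Psi$ has real coefficients. This proves (1).

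By the residue theorem, for $n\geq1$,
\[
\sigma^{-n}-p_n(1/\Psi)=\frac1{2\pi i}\oint_{|t|=R_1}\frac{\Psi'(t)}{\Psi(t)}\,t^{-n}\,dt.
\]
Cauchy's estimate bounds $|\Psi'|$ on $|t|=R_1$ by $(\|\Phi\|_R+\kappa)/(R-R_1)$. Hence there is a constant $C$, independent of $\Psi$, with $|p_n(1/\Psi)-\sigma^{-n}|\leq CR_1^{-n}$. In particular, $|p_n(1/\Psi)|\leq(1+C)\sigma^{-n}$. Now \eqref{eqn:mobius} gives
\[
|k\sigma^ka_k(1/\Psi)-1|\leq C\Bigl(\frac{\rho+r}{R_1}\Bigr)^k+(1+C)\,k\,(\rho+r)^{k/2}.
\]
The right side tends to zero, so (3) holds for some $K$ independent of $\Psi$.

Finally, take $\delta=\min(\kappa/2,R^K)$. For $n\leq K$, the coefficient of $t^n$ in $\Psi-\Phi$ is an integer of modulus less than $\delta R^{-n}\leq1$, so it vanishes. This proves (2).
\end{proof}

We will use the following polynomials to reduce to the primitive case. Removing finitely many factors $1-t^k$ and truncating a power series are devices also used in \cite{KOR00}.

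\begin{lemma}
\label{lem:thin}
Let $\theta$ be a Perron number, $0<\eta<1$ and $K_0\geq1$. There is a polynomial $\Psi\in1+t\ZZ[t]$ such that $1/\Psi$ is primitive with radius of convergence $1/\theta$, and
\[
a_k(1/\Psi)=0\quad\text{for }k<K_0,\qquad 0\leq ka_k(1/\Psi)\leq(1+\eta)\theta^k\quad\text{for all }k.
\]
\end{lemma}
\begin{proof}
Let $q=\prod(1-\theta't)$, where $\theta'$ runs over the conjugates of $\theta$. Then $1/q$ is primitive. By Lemma~\ref{lem:asymptotics}, there is $K_1\geq K_0$ with $|k\theta^{-k}a_k(1/q)-1|<\eta$ for $k\geq K_1$. Put
\[
H=\prod_{k<K_1}(1-t^k)^{-a_k(1/q)},\qquad\Phi=qH.
\]
The exponent $a_k(1/\Phi)$ is zero for $k<K_1$ and equals $a_k(1/q)$ otherwise, so the exponents of $1/\Phi$ satisfy the required bounds.

Choose $1/\theta<R<1$ so that $1/\theta$ is the only zero of $q$ in $|t|\leq R$. As $H$ has no zeros or poles in this disc, Lemma~\ref{lem:perturb} applies to $\Phi$. Let $\Psi=qH_n$, where $H_n$ is the Taylor polynomial of $H$ of degree $n\geq K_0$. Then $\Psi\equiv\Phi$ modulo $t^{K_0}$, and $\|\Psi-\Phi\|_R<\delta$ for large $n$. Since $\Psi(1/\theta)=0$, we have $\sigma=1/\theta$. The claims now follow from parts (1)--(3) of Lemma~\ref{lem:perturb}.
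\end{proof}

\section{Reciprocals of polynomials}
\label{sec:polynomials}

From now on, a \emph{finite complex} is a space homotopy equivalent to a finite, simply connected $CW$-complex. For a simply connected space $X$ of finite type, put $Q_X=1/P_X$. For a space $F$ of finite type, put $h_F=\sum_n\dim H_n(F;\QQ)t^n$.

\subsection{Wedges and products}

We keep track of some integral information, which will be used in Theorem~\ref{thm:decomposition}. Call a connected space $F$ of finite type \emph{split} if $\Sigma F$ is homotopy equivalent to a wedge of spheres. The equivalences
\[
\Sigma(F\times F')\simeq\Sigma F\vee\Sigma F'\vee\Sigma(F\wedge F'),\qquad\Sigma\Omega\Sigma F\simeq\bigvee_{n\geq1}\Sigma F^{\wedge n}
\]
show that split spaces are closed under products and under $F\mapsto\Omega\Sigma F$, as they are under suspensions, wedges and smash products. Let $\cS$ be the collection of finite complexes $X$ for which $\Omega X$ is split.

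For a polynomial $f=\sum_{n\geq1}f_nt^n$ with non-negative integer coefficients, let $W(f)$ be the wedge of $f_n$ copies of $S^{n+1}$ for each $n$. Thus $W(0)$ is a point.

\begin{lemma}
\label{lem:rules}
The following hold:
\begin{enumerate}
\item If $F$ is connected and of finite type, then $Q_{\Sigma F}=2-h_F$. In particular, $Q_{W(f)}=1-f$.
\item $Q_{X\times X'}=Q_XQ_{X'}$ and $Q_{X\vee X'}=Q_X+Q_{X'}-1$.
\item The collection $\cS$ contains each $W(f)$, and is closed under products and wedges.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the Bott--Samelson theorem. The homotopy fibre of the inclusion $X\vee X'\to X\times X'$ is $\Sigma(\Omega X\wedge\Omega X')$ \cite{Ga65}, and the inclusion has a section after looping. Hence
\[
\Omega(X\vee X')\simeq\Omega X\times\Omega X'\times\Omega\Sigma(\Omega X\wedge\Omega X').
\]
Parts (2) and (3) follow from this, the K\"unneth theorem and the closure properties above.
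\end{proof}

\subsection{Polyhedral products and non-negative matrices}

Let $\K$ be a simplicial complex with finite vertex set $J_0$, and let $n_i\geq1$ for $i\in J_0$. The polyhedral product of the spheres $S^{n_i+1}$ is the finite complex
\[
(\underline S,\underline\ast)^\K=\bigcup_{I\in\K}\prod_{i\in I}S^{n_i+1}\subseteq\prod_{i\in J_0}S^{n_i+1}.
\]
We count the empty set as a face. The complex $\K$ is \emph{flag} if each set of pairwise adjacent vertices is a face.

\begin{theorem}[{see \cite{BG11,Ca24,PT19} and \cite[Section 5]{SV25}}]
\label{thm:flag}
If $\K$ is flag, then $X=(\underline S,\underline\ast)^\K$ lies in $\cS$, and
\[
Q_X=\sum_{I\in\K}(-1)^{|I|}\prod_{i\in I}t^{n_i}.
\]
\end{theorem}
\begin{proof}
For spheres, the formula of Cai \cite[Corollary 5.11]{Ca24}, in the form given by Stanton and Vylegzhanin \cite[Section 5]{SV25}, reads
\[
Q_X=\sum_{J\subseteq J_0}\bigl(1-\chi(\K_J)\bigr)\prod_{i\in J}t^{n_i}\prod_{i\notin J}(1-t^{n_i}),
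\]
where $\K_J$ is the full subcomplex on $J$. Substitute $1-\chi(\K_J)=\sum_{I\in\K_J}(-1)^{|I|}$ and sum over the sets $J$ containing a given face $I$ to obtain the stated formula. By \cite[Corollary 7.3]{PT19} and the loop space decompositions in \cite[Section 5]{SV25}, $\Omega X$ is a finite type product of spheres and loops on spheres. It is therefore split.
\end{proof}

\begin{theorem}[Kim--Ormes--Roush \cite{KOR00}]
\label{thm:kor}
Let $\Psi=\prod_{j=1}^r(1-\lambda_jt)\in\ZZ[t]$, where the $\lambda_j$ are non-zero complex numbers and $\lambda_1>|\lambda_j|$ for $j\geq2$. Suppose that
\[
\sum_{n\mid k}\mu(k/n)(\lambda_1^n+\dots+\lambda_r^n)\geq0\quad\text{for all }k\geq1.
\]
Then $\Psi=\det(I-tA)$ for a primitive matrix $A$ with non-negative integer entries.\qed
\end{theorem}

\begin{proposition}
\label{prp:polynomial}
Let $\Psi\in1+t\ZZ[t]$. Suppose that $1/\Psi$ is primitive and $a_k(1/\Psi)\geq0$ for all $k$. For each $d\geq1$, there is $X\in\cS$ with $Q_X=\Psi(t^d)$.
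\end{proposition}
\begin{proof}
By \eqref{eqn:mobius} and \eqref{eqn:roots}, the sum in Theorem~\ref{thm:kor} equals $ka_k(1/\Psi)$. Hence $\Psi=\det(I-tA)$, where $A$ is the adjacency matrix of a finite directed graph, possibly with loops and multiple edges. As in \cite{Mc15}, let $\K$ have the simple directed cycles of this graph as vertices, and the sets of pairwise vertex-disjoint cycles as faces. This is a flag complex. Expanding the determinant and decomposing each permutation into cycles gives
\[
\det(I-tA)=\sum_{J\in\K}(-1)^{|J|}\prod_{\gamma\in J}t^{\ell(\gamma)},
\]
where $\ell(\gamma)$ is the length of $\gamma$. Now apply Theorem~\ref{thm:flag} with $n_\gamma=d\,\ell(\gamma)$.
\end{proof}

\subsection{Congruences}

Next, we show that $Q_X$ can lie in any given congruence class while remaining close to $1$. We use spaces of the form $(W\times W')\vee W''$, as in \cite[Section 3]{BLLY26}.

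\begin{lemma}
\label{lem:congruence}
Let $0<R<1$, and let $N\in1+t\ZZ[t]$ have no zeros in $|t|\leq R$. For any $c\in\ZZ[t]$ and $\varepsilon>0$, there is $B\in\cS$ such that $Q_B$ is a polynomial,
\[
Q_B\equiv c\pmod{N\ZZ[t]}\qquad\text{and}\qquad\|Q_B-1\|_R<\varepsilon.
\]
\end{lemma}
\begin{proof}
Write $N=\prod_{j=1}^r(1-\beta_jt)$, and choose $R<R_1<1$ with $|\beta_j|R_1<1$ for all $j$. Fix $D$ so large that $b=\lceil R_1^{-D}\rceil$ satisfies
\[
bR^D<\varepsilon/2\qquad\text{and}\qquad\prod_{j=1}^r\bigl(1+|\beta_j|^D/b\bigr)\leq3/2.
\]
We look for $Q_B$ in the form $1-bt^D-g$.

The polynomial $\prod_j(1-\beta_j^Dt^D)=\sum_ie_it^{iD}$ has integer coefficients and is divisible by $N$ in $\ZZ[t]$. We have $e_0=1$ and $\sum_{i\geq1}|e_i|b^{-i}\leq1/2$. So the multiple
\[
L=(1+t+\dots+t^{D-1})\sum_ie_it^{iD}
\]
of $N$ has the following property: the coefficient of $t^n$ in $L/(1-bt^D)$ is at least $b^{\lfloor n/D\rfloor}/2$ for all $n\geq0$.

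Put $c_1=1-bt^D-c$ and write $c_1/N=\sum\gamma_nt^n$, where $\gamma_n\in\ZZ$. For a positive integer $K>\deg c_1$, define
\[
g_K=c_1-N\sum_{n<K}\gamma_nt^n=N\sum_{n\geq K}\gamma_nt^n.
\]
This is a polynomial congruent to $c_1$ modulo $N$. It is supported in degrees $K\leq n<K+r$, and $\|g_K\|_{R_1}$ is bounded independently of $K$. Hence the sum $C_K$ of the moduli of its coefficients is $O(R_1^{-K})$. Set
\[
g=g_K+2C_Kt^KL.
\]
Then $g\equiv c_1$ modulo $N$, and $\|g\|_R=O((R/R_1)^K)$. Fix $K$ so that $\|g\|_R<\varepsilon/2$. The polynomial $1-bt^D-g$ now satisfies the required congruence and estimate, and it remains to realise it.

The coefficient of $t^{K+n}$ in $g_K/(1-bt^D)$ has modulus at most $C_Kb^{\lfloor n/D\rfloor}$. By the property of $L$, it follows that $g/(1-bt^D)=\sum_{n\geq K}q_nt^n$ with all $q_n\geq0$. Choose $n_0\geq K$ with $n_0\geq\deg g$, and put
\[
q=\sum_{K\leq n\leq n_0}q_nt^n,\qquad q'=\sum_{n_0<n\leq n_0+D}q_nt^n.
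\]
Since $q_n=bq_{n-D}$ for $n>n_0+D$, we have $g=(1-bt^D)q+q'$. By Lemma~\ref{lem:rules}, the space
\[
B=\bigl(W(bt^D)\times W(q)\bigr)\vee W(q')
\]
lies in $\cS$ and has $Q_B=(1-bt^D)(1-q)-q'=1-bt^D-g$.
\end{proof}

\section{Prescribing the zeros}
\label{sec:zeros}

The zeros of $P_X$ are the poles of $Q_X$, and none of the spaces constructed so far has any. In this section, we pass from a finite complex $B$ to a finite complex $Y$ for which $Q_B$ appears in the denominator of $Q_Y$. The construction is a topological variant of the bimodule constructions of L\"ofwall and Roos \cite{LR80} and Anick \cite{An82}.

\subsection{A double mapping cylinder}

Let $B$ be a finite complex and $e\geq1$. Put
\[
V=B\vee S^{e+1},\qquad A=B\vee S^{e+1}\vee S^{e+1}.
\]
For $i=1,2$, let $\varphi_i\colon A\to V$ be the identity on $B$ and on the $i$-th sphere, and collapse the other sphere. Let $\varphi=(\varphi_1,\varphi_2)$, and define $Y=Y(B,e)$ to be the homotopy pushout of
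\[
V\times V\xleftarrow{\ \varphi\ }A\xrightarrow{\ \varphi\ }V\times V.
\]
This is a finite complex.

\begin{proposition}
\label{prp:cylinder}
Put $u=Q_B$ and $x=t^e$. Then
\begin{equation}
\label{eqn:QY}
Q_Y=2(u-x)^2-(u-2x)-\frac{(1+t)x^2}{u}.
\end{equation}
If $B\in\cS$, then $Y\in\cS$.
\end{proposition}
\begin{proof}
We repeatedly use that taking homotopy fibres over a fixed base preserves homotopy pushouts \cite{Ma76}. Let $F$ be the homotopy fibre of $\varphi$, which is connected. The fold map $Y\to V\times V$ has a section, and its homotopy fibre is the homotopy pushout of $\ast\leftarrow F\to\ast$. Therefore
\begin{equation}
\label{eqn:loopY}
\Omega Y\simeq\Omega V\times\Omega V\times\Omega\Sigma F.
\end{equation}

To identify $F$, consider the commutative square
\[
\begin{tikzcd}
A\arrow[r,"\varphi"]\arrow[d]&V\times V\arrow[d]\\
B\arrow[r,"\Delta"]&B\times B,
\end{tikzcd}
\]
in which the vertical maps collapse the spheres. The homotopy fibre of $V\to B$ is the homotopy pushout of $\ast\leftarrow\Omega B\to S^{e+1}\times\Omega B$, namely
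\[
G\simeq\Sigma\bigl(S^e\wedge(\Omega B)_+\bigr).
\]
Since $A=V\cup_BV$, the homotopy fibre of $A\to B$ is $G\vee G$. The map $\varphi_i$ is the identity on the $i$-th copy of $V$, and factors through $B$ on the other copy. So the map between the fibres of the vertical maps is the inclusion $G\vee G\to G\times G$, whose homotopy fibre is
\[
T\simeq\Sigma(\Omega G\wedge\Omega G).
\]
Taking the fibres of the horizontal maps first, we obtain a homotopy fibration $T\to F\to F'$, where $F'$ is the homotopy fibre of $\Delta$.

Through the map $B\to V\times V$, $y\mapsto(y,\ast)$, the loop space $\Omega B$ acts on $F$ and on $F'$, and the map $F\to F'$ is equivariant. Under the usual equivalence $F'\simeq\Omega B$, the connecting map $\Omega B\times\Omega B\to F'$ is $(\alpha,\beta)\mapsto\alpha\beta^{-1}$. Hence the orbit map $\Omega B\to F\to F'$ is a homotopy equivalence. It splits the long exact sequence of $T\to F\to F'$, and so the action map $\Omega B\times T\to F$ induces an isomorphism on homotopy groups. Thus
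\begin{equation}
\label{eqn:F}
F\simeq\Omega B\times\Sigma(\Omega G\wedge\Omega G).
\end{equation}

By Lemma~\ref{lem:rules}, $Q_V=u-x$ and $Q_G=1-x/u$, so that $P_G-1=x/(u-x)$. Then \eqref{eqn:F} and \eqref{eqn:loopY} give
\[
h_F=\frac1u\Bigl(1+\frac{tx^2}{(u-x)^2}\Bigr),\qquad Q_Y=(u-x)^2(2-h_F)=2(u-x)^2-\frac{(u-x)^2+tx^2}{u},
\]
which is \eqref{eqn:QY}. If $\Omega B$ is split, then so are $\Omega V$, $\Omega G$ and $F$, and hence so is $\Omega Y$.
\end{proof}

\subsection{Principal parts}

The numerator of the last term of \eqref{eqn:QY} is $1+t$ times a power of $t$, and $t$ is invertible modulo any integer polynomial with constant term one. This allows us to realise arbitrary principal parts.

\begin{proposition}
\label{prp:principal}
Let $0<R<1$, and let $\Phi\in1+t\ZZ[[t]]$ be a rational function without poles in $|t|\leq R$. For any $\delta>0$, there is $X\in\cS$ such that
\[
Q_X-\Phi\in\ZZ[t]\qquad\text{and}\qquad\|Q_X-1\|_R<\delta.
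\]
\end{proposition}
\begin{proof}
Write $\Phi=M/N$ with coprime $M,N\in1+t\ZZ[t]$, and let $0<\varepsilon<1/2$. The polynomial $(1+t)N$ has no zeros in $|t|\leq R$. Lemma~\ref{lem:congruence} with $c=0$ gives $B\in\cS$ for which $u=Q_B$ satisfies
\[
u=(1+t)Nv\quad\text{with }v\in1+t\ZZ[t],\qquad\|u-1\|_R<\varepsilon.
\]
In particular, $\|1/u\|_R\leq2$, and $Nv$ has no zeros in $|t|\leq R$. Choose $e$ with $R^e<\varepsilon$, and let $Y=Y(B,e)$. By \eqref{eqn:QY},
\[
Q_Y+\frac{t^{2e}}{Nv}\in\ZZ[t]\qquad\text{and}\qquad\|Q_Y-1\|_R\leq C\varepsilon
\]
for an absolute constant $C$.

As $t$ is invertible in $\ZZ[t]/(Nv)$, there is $c\in\ZZ[t]$ with $ct^{2e}\equiv-Mv$ modulo $Nv$. A second application of Lemma~\ref{lem:congruence} gives $B'\in\cS$ such that $Q_{B'}$ is a polynomial congruent to $c$ modulo $Nv$, and $\|Q_{B'}-1\|_R<\varepsilon$. Let $X=Y\times B'\in\cS$. Modulo the additive subgroup $\ZZ[t]$ of $\ZZ[[t]]$,
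\[
Q_X=Q_YQ_{B'}\equiv-\frac{t^{2e}Q_{B'}}{Nv}\equiv\frac{Mv}{Nv}=\Phi.
\]
Finally, $\|Q_X-1\|_R\leq(1+C\varepsilon)(1+\varepsilon)-1$, which is less than $\delta$ if $\varepsilon$ was chosen small enough.
\end{proof}

\section{The realisation theorem}
\label{sec:realisation}

\subsection{Primitive series}

We begin under the hypothesis $a_k\geq0$, which by \eqref{eqn:landa} is stronger than $l_k\geq0$.

\begin{proposition}
\label{prp:primitive}
If $P$ is primitive and $a_k(P)\geq0$ for all $k$, then $P=P_X$ for some $X\in\cS$.
\end{proposition}
\begin{proof}
Let $\Phi=1/P$. Choose $\rho<R<1$ so that the simple zero $\rho$ is the only zero or pole of $\Phi$ in $|t|\leq R$, and let $\delta$ be given by Lemma~\ref{lem:perturb} for $\eta=1/2$. By Proposition~\ref{prp:principal}, there is $X_1\in\cS$ for which
\[
\Psi:=\Phi+1-Q_{X_1}
\]
lies in $1+t\ZZ[t]$ and satisfies $\|\Psi-\Phi\|_R<\delta$. By Lemma~\ref{lem:perturb}, $1/\Psi$ is primitive and $a_k(1/\Psi)\geq0$ for all $k$. So Proposition~\ref{prp:polynomial} gives $X_2\in\cS$ with $Q_{X_2}=\Psi$. For $X=X_1\vee X_2$, we obtain $Q_X=Q_{X_1}+\Psi-1=\Phi$.
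\end{proof}

To pass to the weaker hypothesis, we split off an elliptic factor. Let $j$ be odd and $r\geq2$. The stage $J_{r-1}(S^{j+1})$ of the James construction is a finite complex with rational cohomology $\QQ[y]/(y^r)$, where $|y|=j+1$. Its rational homotopy groups have rank one in degrees $j+1$ and $r(j+1)-1$, and vanish otherwise. Hence
\begin{equation}
\label{eqn:james}
P_{J_{r-1}(S^{j+1})}=\frac{1+t^j}{1-t^{r(j+1)-2}}.
\end{equation}

\begin{proposition}
\label{prp:james}
If $P$ is primitive and $l_k(P)\geq0$ for all $k$, then $P=P_{E\times X}$ for an elliptic finite complex $E$ and some $X\in\cS$.
\end{proposition}
\begin{proof}
Write $l_k=l_k(P)$ and $a_k=a_k(P)$. By Lemma~\ref{lem:asymptotics}, $a_k\to\infty$. Choose $K$ with $a_k\geq0$ for $k\geq K$. Let $O$ be the set of odd positive integers less than $K$, and put $s=\sum_{j\in O}l_j$. Choose an even $n\geq2K$ such that $a_n\geq s$ and $j+1$ divides $n+2$ for all $j\in O$. With $r_j=(n+2)/(j+1)\geq2$, define
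\[
E=\prod_{j\in O}J_{r_j-1}(S^{j+1})^{\times l_j}.
\]
By \eqref{eqn:james}, $P_E=(1-t^n)^{-s}\prod_{j\in O}(1+t^j)^{l_j}$. This function has no zeros or poles in the open unit disc, so $P/P_E$ is primitive. For $j\in O$,
\[
a_j(P/P_E)=0,\qquad a_{2j}(P/P_E)=a_{2j}+l_j=l_{2j}\geq0,
\]
and $a_n(P/P_E)=a_n-s\geq0$. For every other $k$, we have $a_k(P/P_E)=a_k$. This is non-negative, because either $k\geq K$, or $4$ divides $k$ and $a_k=l_k$. Proposition~\ref{prp:primitive} now gives $X\in\cS$ with $P_X=P/P_E$.
\end{proof}

\subsection{Series of Perron type}

\begin{theorem}
\label{thm:main}
Let $P$ be of Perron type. There is a finite complex $X$ with $P_X=P$ if and only if $l_k(P)\geq0$ for all $k$. In that case, $X$ can be chosen to be the product of an elliptic finite complex and a member of $\cS$.
\end{theorem}
\begin{proof}
Necessity follows from \eqref{eqn:pbw} and the uniqueness of the exponents. For sufficiency, choose $\eta>0$ with $\eta(d_1+\dots+d_m)<1$. By Lemma~\ref{lem:asymptotics}, there is $K$ such that $k\rho^ka_k(P)>c_k-\eta$ for $k\geq K$, and each $\rho^{-d_i}$ is a Perron number. For $2\leq i\leq m$, let $\Psi_i$ be given by Lemma~\ref{lem:thin} for $\theta=\rho^{-d_i}$ and $K_0=K$. By Proposition~\ref{prp:polynomial} and Lemma~\ref{lem:rules}, there is $Z\in\cS$ with
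\[
Q_Z=\prod_{i=2}^m\Psi_i(t^{d_i}).
\]
In the disc $|t|\leq\rho$, the polynomial $\Psi_i(t^{d_i})$ has the same zeros as $1-(t/\rho)^{d_i}$, all simple. Hence $P_1=P/P_Z$ is primitive.

We have $a_k(P_Z)=0$ for $k<K$. Since $d_1=1$, for all $k$,
\[
ka_k(P_Z)=\sum_{i\geq2,\ d_i\mid k}d_i\cdot\frac k{d_i}\,a_{k/d_i}(1/\Psi_i)\leq(1+\eta)(c_k-1)\rho^{-k}.
\]
It follows that $l_k(P_1)=l_k(P)\geq0$ for $k<K$, while for $k\geq K$,
\[
k\rho^ka_k(P_1)>c_k-\eta-(1+\eta)(c_k-1)=1-\eta c_k>0.
\]
In particular, $a_k(P_1)\geq0$ for every odd $k$. By \eqref{eqn:landa}, $l_k(P_1)\geq0$ for $k\geq K$ as well. Proposition~\ref{prp:james} gives an elliptic $E$ and $X_1\in\cS$ with $P_1=P_{E\times X_1}$, and we take $X=E\times X_1\times Z$.
\end{proof}

\begin{corollary}
\label{cor:ratio}
Let $(l_k)_{k\geq1}$ be non-negative integers with $l_{k+1}/l_k\to\lambda$, where $1<\lambda<\infty$. If the product $P$ in \eqref{eqn:pbw} is rational, then there is a finite complex $X$ with $\rank\pi_{k+1}(X)=l_k$ for all $k$.
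\end{corollary}
\begin{proof}
Since $l_k^{1/k}\to\lambda>1$, equations \eqref{eqn:mobius} and \eqref{eqn:landa} give $p_n\sim nl_n$. Thus $p_{n+1}/p_n\to\lambda$, and in \eqref{eqn:roots} we have $\max_j|\alpha_j|=\lambda$ and $p_n=O(\lambda^n)$. Consequently,
\[
\sum_jm_j(\alpha_j-\lambda)(\alpha_j/\lambda)^n=\lambda^{-n}(p_{n+1}-\lambda p_n)\longrightarrow0.
\]
A non-trivial linear combination of the sequences $(\zeta^n)$, for distinct $\zeta$ of modulus one, does not tend to zero. So $\lambda$ is the only $\alpha_j$ of modulus $\lambda$, and its exponent $m_j$ is positive because $p_n>0$ for large $n$. Hence $P$ is of Perron type, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
\label{cor:modify}
Let $Z$ be a finite complex such that $P_Z$ is of Perron type. Let $(l_k)_{k\geq1}$ be non-negative integers with $l_k=\rank\pi_{k+1}(Z)$ for all but finitely many $k$. Then there is a finite complex $X$ with $\rank\pi_{k+1}(X)=l_k$ for all $k$.
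\end{corollary}
\begin{proof}
Changing finitely many exponents multiplies $P_Z$ by a rational function without zeros or poles in the open unit disc. The result is again of Perron type.
\end{proof}

For instance, Corollary~\ref{cor:modify} applies to $Z=S^2\vee S^2$, where $P_Z=1/(1-2t)$.

\subsection{Loop space decompositions}

The complexes constructed above also have the expected homotopy groups at large primes.

\begin{theorem}
\label{thm:decomposition}
Let $(l_k)_{k\geq1}$ be non-negative integers for which the product in \eqref{eqn:pbw} is of Perron type. There is a finite complex $X$ such that, for all but finitely many primes $p$, there is a $p$-local homotopy equivalence
\[
\Omega X\simeq\prod_{k\text{ odd}}(S^k)^{\times l_k}\times\prod_{k\text{ even}}(\Omega S^{k+1})^{\times l_k}.
\]
\end{theorem}
\begin{proof}
Take $X=E\times X'$ as in Theorem~\ref{thm:main}, with $E$ elliptic and $X'\in\cS$. The space $\Omega X'$ is a retract of $\Omega\Sigma\Omega X'$, which by the Hilton--Milnor theorem is a finite type product of loops on spheres. By a theorem of Stanton \cite[Theorem 3.10]{St24}, such a retract is a finite type product of odd spheres and loops on spheres. At an odd prime, each factor $\Omega S^{2n}$ splits as $S^{2n-1}\times\Omega S^{4n-1}$. By a theorem of McGibbon and Wilkerson \cite{MW86}, for almost all $p$ the space $\Omega E$ is $p$-locally a finite product of odd spheres and loops on odd spheres.

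Thus $\Omega X$ is such a product, of finite type, at almost all primes. As in \cite[Section 2]{SV25}, the factors are counted by the Poincar\'e series, so the numbers of factors are the exponents $l_k$.
\end{proof}

\subsection{Examples and remaining cases}

We first explain why coformal complexes cannot give Theorem~\ref{thm:main}.

\begin{remark}
\label{rmk:coformal}
Let $X$ be a coformal finite complex with rational homotopy Lie algebra $L$. Then $\operatorname{Tor}^{UL}(\QQ,\QQ)\cong H_*(X;\QQ)$ is finite dimensional. So $Q_X$ is a polynomial (see \cite[Proposition 2.3]{BLLY26}), and $UL\otimes\CC$ has finite global dimension. If $k$ is odd and $0\neq y\in L_k\otimes\CC$, then $[y,y]\neq0$, since otherwise $UL\otimes\CC$ would be free over the exterior algebra on $y$. Hence $l_{2k}$ quadratic forms in $l_k$ variables have no non-trivial common zero, which forces $l_{2k}\geq l_k$.
\end{remark}

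\begin{example}
Let $P=1/(1-t+t^2-3t^3)$. The polynomial $z^3-z^2+z-3$ has one real root $\lambda>1.57$, and two complex roots of modulus $\sqrt{3/\lambda}<0.89\lambda$. So $P$ is primitive, and $|p_n|\leq3\lambda^n$. The exponents $l_1,\dots,l_{12}$ are
\[
1,\ 0,\ 2,\ 3,\ 0,\ 3,\ 6,\ 3,\ 2,\ 12,\ 18,\ 11.
\]
For $k\geq13$, equation \eqref{eqn:mobius} gives $k\lambda^{-k}a_k\geq1-2(0.89)^k-9\lambda^{-k/2}>0$. Therefore every $l_k$ is non-negative, and $P$ is realised by a finite complex. Since $l_2<l_1$, it is not realised by a coformal one.
\end{example}

Next, we show that Theorem~\ref{thm:main} fails without a hypothesis on the circle of convergence. The argument is a standard use of the mapping theorem of F\'elix and Halperin \cite{FH82}.

\begin{proposition}
\label{prp:nonexample}
The series $P=(1+2t)/(1-2t)$ has $l_k(P)\geq0$ for all $k$, but there is no finite complex $X$ with $P_X=P$.
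\end{proposition}
\begin{proof}
We have $1-2t=\prod_k(1-t^k)^{w_k}$, where $w_k\sim2^k/k$ is the number of Lyndon words of length $k$ in two letters. Replacing $t$ by $-t$ and dividing gives
\[
P=\prod_{k\text{ odd}}\frac{(1+t^k)^{2w_k}}{(1-t^{2k})^{w_k}}.
\]
Thus $l_k=2w_k$ for odd $k$, and $0\leq l_n\leq2^{n/2}$ for even $n$.

Suppose that $P=P_X$, where $X$ is a finite complex of Lusternik--Schnirelmann category $c$ with minimal Sullivan model $(\Lambda V,d)$. Then $\dim V^{n+1}=l_n$. Let $k$ be odd and put $U=V^{k+1}$. By the mapping theorem \cite[\S29]{FHT01}, the quotient $(\Lambda V^{>k},\bar d)$ has category at most $c$. The elements of $U$ are cocycles of even degree in this quotient, so $\Lambda^{c+1}U$ consists of coboundaries.

Let $\pi\colon\Lambda V^{>k}\to\Lambda U$ be the algebra map which kills $V^{>k+1}$. The image of $\pi\bar d$ lies in the ideal generated by the subspaces $\pi\bar d(V^{j(k+1)-1})\subseteq\Lambda^jU$ for $j\geq2$. Therefore
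\[
\frac{l_k^{c+1}}{(c+1)!}\leq\dim\Lambda^{c+1}U\leq\sum_{j=2}^{c+1}l_{j(k+1)-2}\,l_k^{c+1-j}\leq l_k^{c+1}\sum_{j=2}^{c+1}\Bigl(\frac{2^{(k+1)/2}}{l_k}\Bigr)^j.
\]
The last sum tends to zero as $k\to\infty$ through odd integers, a contradiction.
\end{proof}

For a non-negative matrix $A$, the Perron--Frobenius theorem describes the zeros of $\det(I-tA)$ of least modulus. We do not know whether loop spaces obey the same rule.

\begin{problem}
Let $X$ be a finite complex such that $P_X$ is rational, with radius of convergence $\rho<1$. Are there positive integers $d_1,\dots,d_m$, not necessarily including $1$, such that $P_X(t)\prod_i(1-(t/\rho)^{d_i})$ has no zeros or poles in $|t|\leq\rho$?
\end{problem}

\end{document}
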